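\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\hD}{\widehat{\mathfrak{D}}}
\newcommand{\hW}{\widehat{\mathfrak{W}}}
\newcommand{\hO}{\widehat{O}}
\newcommand{\kA}{\mathcal{A}}
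\newcommand{\kF}{\mathcal{F}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\tw}{\mathtt{t}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lar}{\longrightarrow}
\DeclareMathOperator{\ad}{\mathsf{ad}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\alt}{\mathsf{alt}}
\DeclareMathOperator{\res}{\mathsf{res}}
\DeclareMathOperator{\CYB}{\mathsf{CYB}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}

\begin{document}

\title[Geometrization of trigonometric solutions]{A short proof of the
geometrization theorem for trigonometric solutions of the classical
Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abedin and Burban proved that every twist of the standard Lie bialgebra
structure on a twisted loop algebra, and with it every trigonometric solution
of the classical Yang--Baxter equation, comes from an acyclic sheaf of Lie
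algebras on a nodal cubic. We give a short proof of this theorem. The sheaf is
read off from the Laurent expansions of the solution at zero and at infinity.
Its module structure at the node follows from the fact that a matrix of
polynomials has polynomial trace. Neither the structure theory of Kac--Moody
algebras nor the list of trigonometric solutions is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a simple complex Lie algebra of finite dimension $q$, with Killing
form $\kappa$ and Casimir element $\gamma$. For a meromorphic function $r(x,y)$
with values in $\fg\otimes\fg$, write $r^{ij}$ for $r(x_i,x_j)$ with its first
leg in the $i$-th and its second leg in the $j$-th tensor factor. By the
classical Yang--Baxter equation (CYBE) we mean the system
\begin{equation}\label{E:CYBE}
\CYB(r):=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0,
\qquad r^{12}+r^{21}=0 .
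\end{equation}
Its trigonometric solutions have an algebraic and a geometric source.

\smallskip\noindent
The algebraic source is the theory of Lie bialgebras. A \emph{Manin triple} is
a decomposition $\fD=\fC\dotplus\fW$ of a Lie algebra, equipped with a
non-degenerate invariant symmetric form $F$, into two isotropic subalgebras. It
\emph{determines} a map $\delta\colon\fC\to\fC\otimes\fC$ if
\begin{equation}\label{E:Determines}
F\bigl(\delta(a),w\otimes w'\bigr)=F\bigl(a,[w,w']\bigr)
\quad\text{for all } a\in\fC,\ w,w'\in\fW .
\end{equation}
At most one map has this property. Let $\sigma$ be an automorphism of $\fg$ of
order $m$, let $\varepsilon=\exp(2\pi\ii/m)$ and let $\fg_k$ be the
$\varepsilon^k$-eigenspace of $\sigma$. The algebra $\fg_0$ is reductive
\cite[Chapter 8]{Kac}, and we fix a triangular decomposition
$\fg_0=\fg_0^+\dotplus\fh\dotplus\fg_0^-$. The twisted loop algebra
\[
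\fL=\fL(\fg,\sigma)=\bigoplus_{k\in\ZZ}\fg_kz^k=\fN_+\dotplus\fh\dotplus\fN_-,
\qquad \fN_\pm=\fg_0^\pm\oplus\bigoplus_{\pm k>0}\fg_kz^k,
\]
is a Lie algebra over $R=\CC[t,t^{-1}]$, where $t=z^m$. It carries the form
$B(az^k,bz^l)=\kappa(a,b)\delta_{k+l,0}$. Put
\begin{equation}\label{E:Double}
\fD=\fL\times\fL,\qquad F\bigl((a,b),(a',b')\bigr)=B(a,a')-B(b,b'),
\end{equation}
and identify $\fL$ with the diagonal $\fC\subset\fD$. The \emph{standard}
cobracket $\delta_\circ$ on $\fL$ is the one determined by
\[
\fD=\fC\dotplus\fW^\circ,\qquad
\fW^\circ=(\fN_+\times\fN_-)\dotplus\{(h,-h)\mid h\in\fh\};
\]
see \cite[Example 3.2]{Drinfeld} or \cite[Example 1.3.8]{CP} for its values on
the Chevalley generators. Let $\gamma_k$, $\gamma_0^0$ and $\gamma_0^-$ be the
components of $\gamma$ in $\fg_k\otimes\fg_{-k}$, $\fh\otimes\fh$ and
$\fg_0^-\otimes\fg_0^+$. The \emph{standard} $r$-matrix is
\begin{equation}\label{E:Standard}
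r_\circ(x,y)=\frac{y^m}{x^m-y^m}\sum_{k=0}^{m-1}\Bigl(\frac xy\Bigr)^k\gamma_k
+\frac{\gamma_0^0}{2}+\gamma_0^- .
\end{equation}
A tensor $\tw=\sum_j a_j\otimes b_j\in\wedge^2\fL$ modifies all three objects:
\begin{gather*}
\delta_\tw(a)=\delta_\circ(a)+[a\otimes1+1\otimes a,\tw],\qquad
r_\tw=r_\circ+\tw,\\
\fW_\tw=\Bigl\{w+\sum\nolimits_jF(w,a_j)b_j \Bigm| w\in\fW^\circ\Bigr\}.
\end{gather*}

\smallskip\noindent
The geometric source was found by Cherednik \cite{Cherednik} and developed by
Burban and Galinat \cite{BG}. Let $E$ be the nodal cubic obtained from $\PP^1$
by gluing $t=0$ and $t=\infty$ to a point $s$, and let
$U=E\setminus\{s\}=\Spec(R)$. A \emph{geometric CYBE datum} $(E,\kA)$ is an
acyclic coherent sheaf of Lie algebras which has fiber $\fg$ along $U$ and is
isotropic at $s$. It has a canonical \emph{geometric $r$-matrix} $\rho$. The
definitions are recalled in Subsection \ref{SS:Data}.

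\smallskip\noindent
The main result of Abedin and Burban says that the two sources agree
\cite[Theorem 6.9 and Corollary 6.10, together with Theorem 4.1]{AB}. They
write the second factor of $\fD$ in the variable $z^{-1}$, which only changes
the notation.

\begin{theorem}\label{T:Main}
Let $\sigma$ be any automorphism of $\fg$ of finite order and
$\fL=\fL(\fg,\sigma)$.
\begin{enumerate}
\item[(a)] For $\tw\in\wedge^2\fL$ the following are equivalent:
$(\fL,\delta_\tw)$ is a Lie bialgebra; $r_\tw$ solves CYBE; $\fW_\tw$ is a Lie
subalgebra of $\fD$. The map $\tw\mapsto\fW_\tw$ is a bijection from the set of
these tensors to the set of Manin triples $\fD=\fC\dotplus\fW$ with $\fW$
commensurable with $\fW^\circ$. The triple given by $\fW_\tw$ determines
$\delta_\tw$.
\item[(b)] For each such $\tw$ there is a unique geometric CYBE datum
$(E,\kA_\tw)$ with $\Gamma(U,\kA_\tw)=\fL$ whose completed stalk at $s$ is the
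completion $\hW_\tw$ of $\fW_\tw$. Its geometric $r$-matrix is $\rho=r_\tw$, and
$\delta_\tw(a)=[a\otimes1+1\otimes a,\rho]$ for all $a\in\fL$.
\item[(c)] Every trigonometric solution of CYBE is equivalent to the geometric
$r$-matrix of a datum as in \textup{(b)}, for suitable $\sigma$ and $\tw$.
\end{enumerate}
\end{theorem}

The central difficulty is that $\fW_\tw$ is given only as a Lie algebra over
$\CC$. To become the stalk of a sheaf, it must be stable under multiplication
by functions. In \cite{AB} this is derived from a conjugacy theorem of Kac and
Wang \cite{KW} and a study of parabolic subalgebras of affine Lie algebras. The
sheaf is then built from a category of triples, and $\rho$ is identified
indirectly, by comparing cobrackets in completed tensor products. Polishchuk
\cite{Polishchuk} independently geometrized the trigonometric solutions,
starting from their classification by Belavin and Drinfeld \cite{BD}. Later
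Abedin \cite{Abedin} geometrized all formal $r$-matrices. His result is more
general and reproves the Belavin--Drinfeld trichotomy. It relies on results of
Ostapenko on multipliers of lattices and of Pianzola on torsors over affine
curves.

\smallskip\noindent
The proof below uses none of these results. It rests on two remarks.
\begin{itemize}
\item The $\CC[t]$-span of the first projection of $\fW_\tw$ is a lattice closed
under the bracket, so its Killing form is polynomial in $t$. Hence
$(t,0)\fW_\tw$ is orthogonal to $\fW_\tw$, and therefore contained in it.
\item The Laurent coefficients of $r_\tw$ at $0$ and $\infty$ span $\fW_\tw$. So
$r_\tw$ is regular at the node by construction, and $r_\tw-\rho$ vanishes
because $H^0(E,\kA_\tw)=0$.
\end{itemize}
The closest precedents for the first remark are \cite[Section 3]{Abedin} and
\cite[Section 8]{AMSZ}. There the integrality of the Killing form is combined
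with the Lagrangian property after a ring of multipliers has been obtained by
other means. Our point is that, at the node, this argument is enough by itself.
The operators $f\mapsto f_\pm$ of Section \ref{S:Kernels} are those of
Semenov-Tian-Shansky \cite{STS}. The vectors \eqref{E:Basis}, from which we
start, occur in \cite[Theorem 5.7]{AB} as the outcome of a computation.

\smallskip\noindent
The paper is organized as follows. Section \ref{S:Kernels} translates CYBE into
the languages of Manin triples and Lie bialgebras. Section \ref{S:Geometry}
contains the trace argument and the construction of the sheaf. Section
\ref{S:Loops} specializes to twisted loop algebras and proves Theorem
\ref{T:Main}. Parts (a) and (b) need only textbook facts. For part (c) we also
quote the basic analytic properties of trigonometric solutions from \cite{BD}.

\smallskip\noindent
\textit{List of notation}. The symbol $\otimes$ without index refers to $\CC$,
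and $\dotplus$ is an inner direct sum of vector spaces. We regard $\wedge^2V$
as the space of skew-symmetric tensors in $V\otimes V$. Two subspaces are
\emph{commensurable} if their intersection has finite codimension in their sum.
A \emph{Lie bialgebra} cobracket is a $1$-cocycle
$\delta\colon\fL\to\wedge^2\fL$ with $\alt(\delta\otimes1)\delta=0$, where
$\alt$ is the sum over the cyclic permutations of three tensor factors.

\section{Kernels, Manin triples and Lie bialgebras}\label{S:Kernels}

In Sections \ref{S:Kernels} and \ref{S:Geometry}, $\fL$ is an arbitrary Lie
algebra over $R$ which is free of rank $q$ and whose fibers
$\fL|_\lambda=\fL/(t-\lambda)\fL$, $\lambda\in\CC^*$, are isomorphic to $\fg$.
Let $K(a,b)=\tr_R(\ad_a\ad_b)\in R$ be its Killing form and let $B(a,b)$ be the
constant term of $K(a,b)$. Define $\fD$, $F$ and $\fC$ as in \eqref{E:Double}.

Fix an $R$-basis $c_1,\dots,c_q$ of $\fL$. Since $K$ is non-degenerate on every
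fiber, there is a $K$-dual basis $c_1^*,\dots,c_q^*$. Then
\[
e_{k,i}=t^kc_i\quad\text{and}\quad e_{k,i}^*=t^{-k}c_i^*
\qquad(k\in\ZZ,\ 1\le i\le q)
\]
are $B$-dual bases of $\fL$ over $\CC$. Put
\[
\Lambda_\pm=\bigoplus_i\CC[t^{\pm1}]\,c_i,\qquad
\fD_n=t^n\Lambda_+\times t^{-n}\Lambda_-\quad(n\in\ZZ),
\]
so that $\Lambda_+$ is a module over $\CC[t]$ and $\Lambda_-$ over
$\CC[t^{-1}]$. A subspace $\fW\subset\fD$ is \emph{bounded} if
$\fD_n\subseteq\fW\subseteq\fD_{-n}$ for some $n\ge1$.

\subsection{Kernels and bounded complements of the diagonal}
Write $u=t\otimes1$, $v=1\otimes t$ and $\chi=\sum_ic_i\otimes c_i^*$. The image
of $\chi$ in $(\fL\otimes\fL)/(u-v)=\fL\otimes_R\fL$ is the Casimir element of
$\fL$. It is $\fL$-invariant and independent of the basis. So the next notion
does not depend on the basis either.

\begin{definition}
A \emph{kernel} is an element of $(\fL\otimes\fL)[(u-v)^{-1}]$ of the form
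\[
r=\frac{v}{u-v}\,\chi+p,\qquad
p=\sum_{k,i}p_{k,i}\otimes e_{k,i}^*\in\fL\otimes\fL .
\]
\end{definition}

\noindent
The function $v/(u-v)$ equals $-\sum_{k\ge0}(u/v)^k$ for $|u|<|v|$ and
$\sum_{k<0}(u/v)^k$ for $|u|>|v|$. Hence the pair formed by the expansions of
$r$ in these two domains is
\begin{equation}\label{E:Expansion}
\sum_{k,i}w_{k,i}\otimes e_{k,i}^*,
\end{equation}
where
\begin{equation}\label{E:Basis}
w_{k,i}=(p_{k,i},p_{k,i})+
\begin{cases}(-e_{k,i},0)&\text{if }k\ge0,\\ (0,e_{k,i})&\text{if }k<0.\end{cases}
\end{equation}
Let $\fW(r)\subset\fD$ be the span of the vectors $w_{k,i}$. For $f\in\fL$ put
\begin{equation}\label{E:PlusMinus}
w_f=(f_+,f_-):=\sum_{k,i}B(e_{k,i}^*,f)\,w_{k,i},
\qquad\text{so that}\qquad f=f_--f_+ .
\end{equation}

\begin{lemma}\label{L:Complements}
\textup{(a)} The map $r\mapsto\fW(r)$ is a bijection between kernels and bounded
complements of $\fC$ in $\fD$.

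\noindent
\textup{(b)} An isotropic complement $\fW$ of $\fC$ satisfies $\fW^\perp=\fW$.
It is bounded if and only if it is commensurable with $\fD_0$.
\end{lemma}

\begin{proof}
(a) The subspace $\fC$ is the null space of the surjection $\fD\to\fL$,
$(a,b)\mapsto b-a$. To give a complement of $\fC$ is to choose a preimage of
every $e_{k,i}$. These preimages are the vectors \eqref{E:Basis} with arbitrary
$p_{k,i}\in\fL$. For $n\ge1$, the complement contains $\fD_n$ exactly when
$p_{k,i}=0$ for all $|k|\ge n$. In that case it also lies in some $\fD_{-n'}$.

(b) We have $\fW^\perp=\fW\dotplus(\fW^\perp\cap\fC)$. The last summand is
orthogonal to $\fW+\fC=\fD$, so it is zero. A bounded subspace is clearly
commensurable with $\fD_0$. Conversely, commensurability gives
$\fW\subseteq\fD_{-n}$ for some $n$. Then
$\fW=\fW^\perp\supseteq\fD_{-n}^\perp\supseteq\fD_{n'}$ for large $n'$.
\end{proof}

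\subsection{Three forms of the Yang--Baxter equation}
Equation \eqref{E:CYBE} makes sense for a kernel $r$. Here $\CYB(r)$ is a
rational function of $(t_1,t_2,t_3)$ with values in
$\fL|_{t_1}\otimes\fL|_{t_2}\otimes\fL|_{t_3}$. For $a\in\fL$ put
\[
\partial_r(a)=[a\otimes1+1\otimes a,r].
\]
The pole cancels because the Casimir element is invariant. Thus
$\partial_r\colon\fL\to\fL\otimes\fL$ is a $1$-cocycle. It takes values in
$\wedge^2\fL$ if $r$ is skew-symmetric. The next statement adapts classical
computations to kernels; compare \cite{STS} and \cite[Section 2.1]{CP}.

\begin{proposition}\label{P:Dictionary}
A kernel $r$ is skew-symmetric if and only if $\fW(r)$ is isotropic. For such
$r$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\CYB(r)=0$;
\item[(ii)] $\fW(r)$ is a Lie subalgebra of $\fD$;
\item[(iii)] $(\fL,\partial_r)$ is a Lie bialgebra.
\end{enumerate}
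If they hold, the Manin triple $\fD=\fC\dotplus\fW(r)$ determines $\partial_r$.
\end{proposition}

\begin{proof}
Let $\xi$ be a rational $n$-fold tensor with poles only along the diagonals
$t_i=t_j$. For $f_1,\dots,f_n\in\fL$, let $\langle\xi\mid f_1,\dots,f_n\rangle$
be the mean value of the function
$K^{\otimes n}(\xi,f_1\otimes\dots\otimes f_n)$ over the torus $|t_j|=j$,
$1\le j\le n$. All Laurent coefficients of $\xi$ on this torus occur among these
numbers, so they all vanish only if $\xi=0$. Formulas \eqref{E:Expansion} and
\eqref{E:PlusMinus} give the following rule. Pairing $r^{ij}$ with $f$ in the
$j$-th factor and averaging over $t_j$ leaves, in the $i$-th factor, $f_+$ if
$i<j$ and $f_-$ if $i>j$.

Using this rule and then substituting $f=f_--f_+$ and $g=g_--g_+$, we get
\[
\langle r^{12}+r^{21}\mid f,g\rangle=B(f,g_+)+B(f_-,g)
=B(f_-,g_-)-B(f_+,g_+)=-F(w_f,w_g).
\]
This proves the first assertion. From now on, $r$ is skew-symmetric.

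\smallskip\noindent
(i)$\Leftrightarrow$(ii). The form $T(f,g,h)=B(f,[g,h])$ is alternating, and
$\CYB(r)=[r^{12},r^{13}]-[r^{21},r^{23}]+[r^{31},r^{32}]$. The same two steps
give a telescoping sum:
\begin{align*}
\langle\CYB(r)\mid f,g,h\rangle
&=T(f,g_+,h_+)+T(f_-,g,h_+)+T(f_-,g_-,h)\\
&=T(f_-,g_-,h_-)-T(f_+,g_+,h_+)=-F\bigl(w_f,[w_g,w_h]\bigr).
\end{align*}
So (i) says that $[\fW(r),\fW(r)]$ lies in $\fW(r)^\perp=\fW(r)$.

\smallskip\noindent
(i)$\Leftrightarrow$(iii). Let $a^j$ denote $a\in\fL$ placed in the $j$-th
factor, and write $\xi'=[a^1+a^2+a^3,\xi]$. The tensors $X=r^{12}$, $Y=r^{23}$
and $Z=r^{31}$ are permuted cyclically along with the factors, and
$\CYB(r)=\alt[X,Y]$. Since
\[
(\partial_r\otimes1)\partial_r(a)
=\bigl[\partial_r(a)^{13}+\partial_r(a)^{23},r^{12}\bigr]=-[Z',X]-[X,Y'],
\]
we have
\[
\alt(\partial_r\otimes1)\partial_r(a)=-\alt\bigl([X',Y]+[X,Y']\bigr)=-\CYB(r)'.
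\]
Hence (i) implies (iii). Assume (iii) and fix distinct $t_1,t_2,t_3\in\CC^*$. We
can choose $a$ vanishing at $t_2$ and $t_3$, with any prescribed value at $t_1$.
Therefore $\CYB(r)(t_1,t_2,t_3)$ is annihilated by $\fL|_{t_1}\cong\fg$ acting
on the first factor. As $\fg$ has no center, this tensor is zero.

\smallskip\noindent
Finally, $\partial_r(a)=[a^1,r^{12}]-[a^2,r^{21}]$, and so
\begin{align*}
\langle\partial_r(a)\mid f,g\rangle&=-T(a,f,g_+)-T(a,f_-,g)\\
&=T(a,f_+,g_+)-T(a,f_-,g_-)=F\bigl(a,[w_f,w_g]\bigr).
\end{align*}
We have $F(b,w_f)=-B(b,f)$ for $b\in\fL=\fC$. Thus the left-hand side equals
$F(\partial_r(a),w_f\otimes w_g)$, which proves \eqref{E:Determines}.
\end{proof}

\section{Geometrization of kernels on the nodal cubic}\label{S:Geometry}

\subsection{Bounded Lagrangian subalgebras are modules}
The next lemma replaces the use of Kac--Moody theory in \cite{AB}.

\begin{lemma}\label{L:Trace}
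Let $\fW\subset\fD$ be a bounded Lie subalgebra with $\fW^\perp=\fW$. If
$(a,b)\in\fW$, then $(ta,0)\in\fW$ and $(0,t^{-1}b)\in\fW$.
\end{lemma}

\begin{proof}
Let $\fM\subset\fL$ be the $\CC[t]$-span of the first projection of $\fW$. It is
closed under the bracket, and $t^n\Lambda_+\subseteq\fM\subseteq t^{-n}\Lambda_+$
for some $n$. So $\fM$ is free over $\CC[t]$, and a basis of $\fM$ is also an
$R$-basis of $\fL$. Let $(a',b')\in\fW$. In this basis, $\ad_a$ and $\ad_{a'}$
are matrices over $\CC[t]$, whence $K(a,a')\in\CC[t]$. Then $K(ta,a')$ has no
constant term, that is, $F\bigl((ta,0),(a',b')\bigr)=0$. Thus
$(ta,0)\in\fW^\perp=\fW$. The second projection is treated in the same way, with
$t^{-1}$ in place of $t$.
\end{proof}

\subsection{Geometric CYBE data}\label{SS:Data}
Let $\KK=\CC(t)$ and $\fL_\KK=\KK\otimes_R\fL$. The form $\omega=dt/t$ generates
the dualizing sheaf of $E$. As in \cite{BG} and \cite[Subsection 5.2]{AB}, a
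\emph{geometric CYBE datum} on $E$ is a coherent sheaf of Lie algebras $\kA$
such that
\begin{enumerate}
\item $H^0(E,\kA)=0=H^1(E,\kA)$;
\item all fibers of $\kA$ over $U$ are isomorphic to $\fg$;
\item $(\res_0+\res_\infty)\bigl(K(a,b)\,\omega\bigr)=0$ for all $a,b\in\kA_s$.
\end{enumerate}
Let $\Sigma\subset E\times U$ be the diagonal. By (1) and the K\"unneth formula,
$\kA\boxtimes\kA|_U$ has no cohomology. So there is exactly one section $\rho$
of $(\kA\boxtimes\kA|_U)(\Sigma)$ over $E\times U$ whose residue along $\Sigma$,
taken with respect to $\omega$, is the Casimir element. This is the
\emph{geometric $r$-matrix}. If $\Gamma(U,\kA)=\fL$, the residue condition says
that the restriction of $\rho$ to $U\times U$ is a kernel. Choosing the
generator $\omega/c$ instead of $\omega$ replaces $\rho$ by $c\rho$.

The completed local ring of $E$ at $s$ and its total ring of fractions are
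\[
\hO=\CC\cdot(1,1)\dotplus\fm\ \subset\
\widehat Q=\CC(\!(t)\!)\times\CC(\!(t^{-1})\!),\qquad
\fm=t\CC[\![t]\!]\times t^{-1}\CC[\![t^{-1}]\!].
\]
The space $\hD=\widehat Q\otimes_R\fL=\hO\otimes_{\kO_s}\fL_\KK$ is the
completion of $\fD$ with respect to the subspaces $\fD_n$. Expansion at $0$ and
$\infty$ embeds $\fL_\KK$ densely in $\hD$, extending the identification
$\fL=\fC$. The bracket and the form $F$ extend to $\hD$ by continuity, and on
$\fL_\KK$ the form $F$ is the pairing in (3).

We denote closures in $\hD$ by a hat, and call a subspace of $\hD$ bounded if it
lies between some $\hD_n$ and $\hD_{-n}$. Since $\fD/\fD_n=\hD/\hD_n$, the map
$\fW\mapsto\hW$ is a bijection between the bounded subspaces of $\fD$ and those
of $\hD$, with inverse $M\mapsto M\cap\fD$. Both maps preserve the properties of
being isotropic, a subalgebra, or a complement of $\fC$.

Let $\kL$ be the direct image on $E$ of the sheaf on $U$ defined by $\fL$. Its
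stalk at $s$ is $\fL_\KK$. Since $U$ and the inclusion $U\to E$ are affine,
$H^0(E,\kL)=\fL$ and $H^1(E,\kL)=0$. We recall the standard description of
extensions across $s$.

\begin{lemma}\label{L:Gluing}
The rule $\kF\mapsto M=\hO\otimes_{\kO_s}\kF_s$ is a bijection between coherent
subsheaves $\kF\subset\kL$ with $\kF|_U=\kL|_U$ and bounded $\hO$-submodules
$M\subset\hD$. The stalk $\kF_s=\fL_\KK\cap M$ is dense in $M$, and $\kF$ is
acyclic if and only if $\hD=\fC\dotplus M$.
\end{lemma}

\begin{proof}
The functor $\hO\otimes_{\kO_s}-$ is exact and does not change torsion modules.
Given $\kF$, it follows that $M\subset\hD$ and $\hD/M=\fL_\KK/\kF_s$. Thus $M$ is
finitely generated with torsion quotient, hence bounded, and we have an exact
sequence
\begin{equation}\label{E:Sheaf}
0\lar\kF\lar\kL\lar\hD/M\lar0,
\end{equation}
whose last term is a skyscraper sheaf at $s$. Conversely, given $M$, define a
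quasi-coherent sheaf $\kF$ by \eqref{E:Sheaf}. It lies in the sheaf defined by
some $\hD_{-n}$, which is the direct image of
$\kO_{\PP^1}(n[0]+n[\infty])^{\oplus q}$. So $\kF$ is coherent. Applying
$\hO\otimes_{\kO_s}-$ to the stalks of \eqref{E:Sheaf} recovers $M$. The
statement on $\kF_s$ follows from \eqref{E:Sheaf} and the density of $\kO_s$ in
$\hO$. Finally, $H^0(E,\kF)$ and $H^1(E,\kF)$ vanish exactly when
$\fL\to\hD/M$ is bijective.
\end{proof}

\subsection{The sheaf attached to a solution}

\begin{theorem}\label{T:Geometry}
Let $r$ be a kernel solving CYBE. Then there is a unique geometric CYBE datum
$(E,\kA_r)$ with $\Gamma(U,\kA_r)=\fL$ and with completed stalk
$\hW(r)\subset\hD$ at $s$. Its geometric $r$-matrix is $r$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:Complements} and Proposition \ref{P:Dictionary}, $\fW(r)$ is a
bounded subalgebra which is complementary to $\fC$ and equal to
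$\fW(r)^\perp$. By Lemma \ref{L:Trace} it is stable under $(t,0)$ and
$(0,t^{-1})$. These elements generate a dense unital subalgebra of $\hO$, so
$\hW(r)$ is an $\hO$-module.

Let $\kA_r$ be the sheaf given by Lemma \ref{L:Gluing}. It is coherent and
acyclic, and $\Gamma(U,\kA_r)=\fL$. Its stalk $\fL_\KK\cap\hW(r)$ is an
isotropic subalgebra. Hence it is a geometric CYBE datum. An acyclic sheaf has
no torsion, so any datum with $\Gamma(U,\kA)=\fL$ is a subsheaf of $\kL$.
Uniqueness therefore follows from the same lemma.

Fix $\lambda\in U$ and consider $r(-,\lambda)\in\fL_\KK\otimes\fL|_\lambda$. By
\eqref{E:Expansion}, its image in $\hD\otimes\fL|_\lambda$ is the convergent sum
\[
\sum_{k,i}w_{k,i}\otimes e_{k,i}^*(\lambda)\in\hW(r)\otimes\fL|_\lambda .
\]
So $r(-,\lambda)$, as a rational section of $\kA_r\otimes\fL|_\lambda$, is
regular at $s$. The same holds for $\rho(-,\lambda)$ by definition. Their
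difference is also regular on $U$, because $r$ and $\rho$ are both kernels. It
thus belongs to $H^0(E,\kA_r)\otimes\fL|_\lambda=0$. As $\lambda$ was arbitrary,
$r=\rho$.
\end{proof}

The converse is not needed for Theorem \ref{T:Main}. We include it because it
recovers \cite[Theorem 5.6]{AB} without further computation.

\begin{corollary}\label{C:Converse}
Let $(E,\kA)$ be any geometric CYBE datum, $\fL=\Gamma(U,\kA)$, and let $M$ be
the completed stalk of $\kA$ at $s$. Then $\rho$ solves CYBE, $\kA=\kA_\rho$,
and the Manin triple $\hD=\fC\dotplus M$ determines $\partial_\rho$.
\end{corollary}

\begin{proof}
The sheaf $\kA$ is torsion free, so $\fL$ satisfies our standing assumptions. By
Lemma \ref{L:Gluing}, $M$ is a bounded isotropic subalgebra complementary to
$\fC$. By Lemma \ref{L:Complements} and Proposition \ref{P:Dictionary},
$M=\hW(r)$ for a kernel $r$ solving CYBE. Theorem \ref{T:Geometry} gives
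$\kA=\kA_r$ and $r=\rho$. Identity \eqref{E:Determines} passes from $\fW(r)$ to
its closure by continuity.
\end{proof}

\section{Twists of the standard structure and trigonometric solutions}
\label{S:Loops}

\subsection{Proof of parts (a) and (b) of Theorem \ref{T:Main}}
Let $\fL=\fL(\fg,\sigma)$. A homogeneous basis $c_1,\dots,c_q$ of
$\bigoplus_{k=0}^{m-1}\fg_kz^k$ is an $R$-basis of $\fL$. Evaluation at $z=x$
identifies the fiber of $\fL$ at $t=x^m$ with $\fg$. Hence
$K(az^k,bz^l)=\kappa(a,b)z^{k+l}$, and the two definitions of $B$ agree. Through
these evaluations, a kernel becomes a $\fg\otimes\fg$-valued function of
$(x,y)$, with $u=x^m$ and $v=y^m$, and the two meanings of CYBE agree as well.
This is also the trivialization of $\rho$ used in \cite{AB}.

We have $\chi=\sum_{k=0}^{m-1}(x/y)^k\gamma_k$. So $r_\circ$ is the kernel with
$p=\frac12\gamma_0^0+\gamma_0^-$. Write $f=n_++h+n_-$ with $n_\pm\in\fN_\pm$ and
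$h\in\fh$. For $r_\circ$, formulas \eqref{E:Basis} and \eqref{E:PlusMinus} read
\[
w_f^\circ=\bigl(-n_+-\tfrac12h,\ n_-+\tfrac12h\bigr).
\]
Thus $\fW(r_\circ)=\fW^\circ$, which is an isotropic subalgebra. By Proposition
\ref{P:Dictionary}, $r_\circ$ is skew-symmetric and
$\partial_{r_\circ}=\delta_\circ$. Consequently, the skew-symmetric kernels are
exactly the $r_\tw$ with $\tw\in\wedge^2\fL$, and
$\partial_{r_\tw}=\delta_\tw$. Adding $\tw=\sum_ja_j\otimes b_j$ to $r_\circ$
changes $w_f^\circ$ by the element
\[
\sum_jB(b_j,f)\,a_j=-\sum_jB(a_j,f)\,b_j=\sum_jF(w_f^\circ,a_j)\,b_j
\]
of $\fC$. Hence $\fW(r_\tw)=\fW_\tw$.

Since $\fW^\circ$ is commensurable with $\fD_0$, part (a) now follows from Lemma
\ref{L:Complements} and Proposition \ref{P:Dictionary}. Part (b) is Theorem
\ref{T:Geometry} for $r=r_\tw$. \qed

\subsection{Proof of part (c) of Theorem \ref{T:Main}}
Two solutions are \emph{equivalent} if they differ by a change of the spectral
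variable and a gauge transformation $r\mapsto(\phi(x)\otimes\phi(y))r$, where
$\phi$ is holomorphic with values in the automorphism group of $\fg$. Consider a
solution of the form $\varrho(w_1-w_2)$ which is non-degenerate, meaning that
$\varrho(w)$ is a non-degenerate tensor for generic $w$. We use the following
facts from \cite[Theorem 1.1 and Sections 2, 4]{BD}.
\begin{itemize}
\item The function $\varrho$ is meromorphic on $\CC$. Its poles are simple and
form a discrete subgroup. Its residue at $0$ is a non-zero multiple of $\gamma$.
\item For each pole $\lambda$ there is an automorphism $\sigma_\lambda$ of $\fg$
with $\varrho(w+\lambda)=(\sigma_\lambda\otimes1)\varrho(w)$.
\item If the group of poles has rank one, then $\varrho$ is equivalent to a
solution which is a rational function of $e^{\mu w}$ for some $\mu\ne0$. These
are the \emph{trigonometric} solutions.
\end{itemize}
These facts precede the classification in \cite[Section 6]{BD}, which we do not
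use.

So let $\varrho$ be a rational function of $e^{\mu w}$. After rescaling $w$, its
group of poles is $2\pi\ii\ZZ$. A constant factor is absorbed by the choice of
$\omega$, so we may assume that the residue at $0$ is $\gamma$. Put
$\sigma=\sigma_{2\pi\ii}$. The period $2\pi\ii/\mu$ is a pole, so $\mu=1/N$ for
a non-zero integer $N$. Comparing the residues at $0$ and $2\pi\ii N$ gives
$\sigma^N=1$.

Let $m$ be the order of $\sigma$. Then $m$ divides $N$, and $\varrho$ has period
$2\pi\ii m$. Hence $\varrho(w)=\psi(e^{w/m})$ for a rational function $\psi$
satisfying
\begin{equation}\label{E:Equivariance}
\psi(\varepsilon\zeta)=(\sigma\otimes1)\psi(\zeta).
\end{equation}
By \eqref{E:Standard}, $r_\circ(x,y)=\psi_\circ(x/y)$ for a rational function
$\psi_\circ$ which also satisfies \eqref{E:Equivariance}. The poles of $\psi$
and $\psi_\circ$ in $\CC^*$ are simple and lie at the $m$-th roots of unity. At
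$\zeta=1$ both residues equal $\gamma/m$. By \eqref{E:Equivariance}, the
residues agree at the other poles too. Therefore
\[
\tw(x,y):=\psi(x/y)-r_\circ(x,y)
\]
is a skew-symmetric Laurent polynomial. By \eqref{E:Equivariance} it lies in
$\fL(\fg,\sigma)\otimes\fg[y,y^{-1}]$, and so, by skew-symmetry, in
$\wedge^2\fL(\fg,\sigma)$. We obtain
\[
\varrho(w_1-w_2)=r_\tw\bigl(e^{w_1/m},e^{w_2/m}\bigr).
\]
In particular $r_\tw$ solves CYBE, and part (b) applies. \qed

\subsection{An example}
Let $\sigma=1$ and $r=\frac{y}{x-y}\gamma+p$, where
$p=\sum_ja_j\otimes b_j\in\fg\otimes\fg$ is constant. Put
$P(f)=\sum_j\kappa(b_j,f)a_j$. Formula \eqref{E:Basis} gives
\[
\fW(r)=\bigl(t\fg[t]\times t^{-1}\fg[t^{-1}]\bigr)\dotplus\mathfrak w,\qquad
\mathfrak w=\bigl\{(P(f)-f,\,P(f))\bigm| f\in\fg\bigr\}.
\]
So $r$ solves CYBE exactly when $\mathfrak w$ is an isotropic subalgebra of
$\fg\times\fg$. In that case the stalk of $\kA_r$ at the node consists of the
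rational $\fg$-valued functions $a$ which are regular at $0$ and $\infty$ and
satisfy $(a(0),a(\infty))\in\mathfrak w$. This is the sheaf found for
quasi-constant solutions in \cite[Subsection 7.2]{AB}.

\end{document}
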